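\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Exact Trace Anomaly inside Black Holes in Quantum Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the trace anomaly of a conformal scalar field whose propagator is
smeared by a Gaussian of width $\sqrt\theta$, without expanding in $\theta$ or
in the curvature. For static, spherical, asymptotically flat black holes of any
dimension, the Hartle-Hawking anomaly is shown to continue analytically to the
whole interior. At the Schwarzschild singularity the entire $2D$ energy momentum
tensor is finite, and in $d\ge4$ the anomaly grows at most as $\ln^2r$. For the
$2D$ dilaton black hole its value at the singularity is obtained in closed form.
At a non-degenerate inner horizon the smearing has the opposite effect. Although
each term of its expansion in $\theta$ is analytic there, the anomaly reaches
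the size $\exp(z^2/\theta)$, where $z$ is the tortoise coordinate, and it cannot
be extended even as a distribution. This applies to the noncommutative inspired
Schwarzschild solution. The $2D$ Hawking flux is also found exactly.
\end{abstract}

\maketitle

\section{Introduction}

Most approaches to quantum gravity predict a minimal length, and it is often
hoped that such a length will remove both the infinities of field theory and the
singularities of General Relativity. Noncommutative geometry suggests a simple
model in which to test this hope. When the coordinate operators are averaged
over coherent states \cite{ss}, point sources turn into Gaussians and Euclidean
propagators acquire a factor $e^{-\theta p^2}$. The same rule, applied to the
source of the Einstein equations, gives a Schwarzschild-like black hole with a
de Sitter core \cite{nss}.

Spallucci, Smailagic and Nicolini \cite{ssn} asked what becomes of the trace
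anomaly in this setting. From an asymptotic expansion of the smeared effective
action they obtained $(4\pi)^{-d/2}e^{\theta\Box}a_{d/2}$, where $a_{d/2}$ is a
Seeley-DeWitt coefficient. They proposed the $2D$ action
$\int R\,\Box^{-1}e^{\theta\Box}R$ and found a regular energy momentum tensor at
the center of the black hole of \cite{nss}. Boos, Frolov and Zelnikov \cite{bfz}
later took this action as the definition of a ghost-free Polyakov model. They
computed its full energy momentum tensor, solved the static modes of the dilaton
black hole, and showed that the Hawking flux does not depend on $\theta$. These
$2D$ actions are quadratic in the curvature, which is a serious restriction
inside a black hole.

Much more is known about the interior in local field theory. There the anomaly
is a polynomial in the curvature. It diverges as a power at a singularity and is
regular at an inner horizon. The null fluxes generically diverge at an inner
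horizon, as the inverse square of the Kruskal coordinate \cite{hwz,zlo}. Recent
work treats massive fields \cite{cpt} and compact trapped regions \cite{cdlv}.

In this paper we evaluate the anomaly of the smeared action of \cite{ssn} with
no truncation, and follow it through the event horizon. As far as we know this
has not been done before. The outcome reverses the local picture. Curvature
singularities become mild, with no change in the metric: the $r^{-3}$ divergence
of the $2D$ Schwarzschild anomaly disappears, and the $r^{-6}$ divergence in $4D$
is reduced to $\ln^2r$. Inner horizons become far more singular. If $r_-$ is an
inner horizon with surface gravity $\kappa_->0$, the trace $T$ obeys
\begin{equation}
\limsup_{r\to r_-}\frac{\ln|T|}{\ln^2(r-r_-)}=\frac{1}{4\kappa_-^2\,\theta}
\label{main}
\end{equation}
in every dimension and for every $\theta>0$. No finite order in $\theta$ shows
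any of this.

Several ingredients are taken from earlier work. That a proper time cut-off
gives the diagonal of the heat kernel as its Weyl variation is standard; see
e.g.\ \cite{codello,bbd}. As usual for the Hartle-Hawking state, the interior is
defined by analytic continuation from the Euclidean section \cite{hh,cj}. That
Gaussian damping overcomes the exponential growth of continued eigenfunctions is
a familiar idea in the theory of complexified manifolds \cite{zelditch}. The
lemma of Appendix C is a variant of the classical minimum modulus theorems for
slowly growing entire functions \cite{barry}.

The paper is organized as follows. In Section II we recall the smeared action,
derive its exact anomaly and compare it with the formula of \cite{ssn}. In
Section III we continue the anomaly into a black hole, define the three usual
vacua, and study in turn the singularity, the inner horizon and infinity. The
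estimates on which the calculation rests are proved in the Appendices.

\section{Heat Kernel in quasi-classical space-time}

\subsection{Effective action}

Consider a conformal scalar field on a complete Euclidean manifold of dimension
$d\ge2$, with wave operator
\begin{equation}
\Delta=-\nabla^2+\xi_dR\ ,\qquad \xi_d=\frac{d-2}{4(d-1)}\ .
\end{equation}
The smeared Green function and the effective action of \cite{ssn} are
\begin{equation}
G_\theta=\frac{e^{-\theta\Delta}}{\Delta+\mu^2}\ ,\qquad
\Gamma=-\frac12\int_0^\infty\frac{ds}{s+\theta}\,e^{-\mu^2s}\,
\mathrm{Tr}\,e^{-(s+\theta)\Delta}\ ,
\label{action}
\end{equation}
where $\mu$ is an infrared regulator. We take $\theta$ to be a constant scalar,
as in \cite{bfz}, so that $\Gamma$ is generally covariant. Ref.~\cite{ssn}
instead builds a function $\theta(x)$ from the metric and a fixed tensor. That
function is constant on the $2D$ black holes considered there.

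In order to remove the regulator we assume that $\Delta\ge0$ and that $\Delta$
has no normalizable zero mode. On a manifold of infinite volume this is
automatic if $d=2$ or $R=0$. For the $4D$ metric of \cite{nss} it is proved in
Appendix D.

\subsection{Trace Anomaly calculation}

A variation of the metric with compact support gives
\begin{equation}
\delta\Gamma=\frac12\,\mathrm{Tr}\left(\delta\Delta\,G_\theta\right)
\equiv-\frac12\int d^dx\sqrt g\;T^{\mu\nu}\delta g_{\mu\nu}\ .
\label{vary}
\end{equation}
The kernel of $G_\theta$ is smooth, so $T^{\mu\nu}$ is smooth, and it is
conserved by covariance. For $\delta g_{\mu\nu}=2\sigma g_{\mu\nu}$ one has
$\delta\Delta=-2\sigma\Delta$ plus a commutator with $\Delta$, which drops out
of the trace. Denote the heat kernel by $K(x,x';s)$ and its diagonal by
$K_s(x)$. Then
\begin{equation}
T^\nu{}_\nu=K_\theta(x)-\mu^2G_\theta(x,x)\ .
\end{equation}
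By the spectral theorem the term $\mu^2G_\theta(x,x)$ decreases monotonically to
zero as $\mu\to0$. Thus the exact anomaly is
\begin{equation}
T(x)\equiv T^\nu{}_\nu=K_\theta(x)\ .
\label{exact}
\end{equation}
It includes the flat space value $(4\pi\theta)^{-d/2}$, which is a finite
cosmological term and may be subtracted.

In two dimensions the Seeley-DeWitt expansion \cite{vass} gives
\begin{equation}
T=\frac1{4\pi\theta}+\frac{R}{24\pi}
+\frac{\theta}{240\pi}\left(R^2+2\Box R\right)+O(\theta^2)\ .
\label{sdw}
\end{equation}
The order $\theta$ term of $e^{\theta\Box}R/24\pi$ contains $\Box R$ alone, and
so cannot be the Weyl variation of any action. To see this, put
$I(\sigma)=\theta\int\sqrt g\,\sigma\Box R$ and use
$\delta_\sigma R=-2\sigma R-2\Box\sigma$. One finds
\begin{equation}
\delta_{\sigma_2}I(\sigma_1)-\delta_{\sigma_1}I(\sigma_2)
=-2\theta\int d^2x\sqrt g\,R\left(\sigma_2\Box\sigma_1-\sigma_1\Box\sigma_2\right),
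\end{equation}
which violates the Wess-Zumino condition \cite{wz} unless $R$ is constant.
Giving $\theta$ a Weyl weight adds to $\delta_{\sigma_2}I(\sigma_1)$ only a term
symmetric in $\sigma_1,\sigma_2$, so it does not help. The anomaly of \cite{bfz}
has the consistent combination $R^2+2\Box R$, with five times the coefficient in
(\ref{sdw}). From now on we work with (\ref{exact}).

\section{Trace Anomaly in a black hole space-time}

\subsection{Mode expansion}

Put $p=d-2$ and consider the Euclidean metric
\begin{equation}
ds^2=f(r)\,d\tau^2+\frac{dr^2}{f(r)}+r^2d\Omega_p^2\ .
\label{metric}
\end{equation}
We assume that $f$ is real analytic for $r>r_s$, with $r_s\ge0$ if $p>0$, and
has a zero $r_+$ with $f'(r_+)=2\kappa>0$. For $r>r_+$ we assume that $f'>0$ and
that $f\to1$ at infinity, with all its derivatives tending to zero. The period
of $\tau$ is $\beta=2\pi/\kappa$. By the \textit{interior} we mean the interval
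just below $r_+$ on which $f<0$. It ends either at $r_s$ or at an inner horizon
$r_->r_s$.

The function $X=\exp\left(2\kappa\int dr/f\right)$, chosen positive outside, is
analytic and has a simple zero at $r_+$. It is minus the product of the Kruskal
coordinates. The tortoise coordinate is $z=\ln|X|/2\kappa$ on both sides of the
horizon. In the interior $z$ increases from $-\infty$ as $r$ decreases.

The modes are $e^{in\kappa\tau}Y_l\,r^{-p/2}\chi(r)$, with $n\in\mathbb Z$. The
radial equation for the eigenvalue $\lambda$ is
\begin{equation}
-(f\chi')'+\left(\frac{\omega^2}{f}+U\right)\chi=\lambda\chi\ ,\qquad
U=\frac{L}{r^2}+W\ ,\qquad
W=\xi_dR+\frac{\left(f\,(r^{p/2})'\right)'}{r^{p/2}}\ ,
\label{radial}
\end{equation}
where $\omega=\omega_n=|n|\kappa$ and $L=l(l+p-1)$. For $d=2$ there is only
$l=0$, and $U=0$. The solution regular at the horizon is
\begin{equation}
\chi=e^{\omega z}\,w(r)\ ,\qquad w(r_+)=1\ ,
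\label{reg}
\end{equation}
with $w$ analytic at $r_+$. We use (\ref{reg}) to define $\chi$ in the interior
as well.

This solution is real and entire in $\lambda$. By the expansion theorem for
singular Sturm-Liouville operators \cite{gz}, there is then a positive measure
$\rho_{nl}$ such that $\varphi\mapsto\hat\varphi(\lambda)=\int_{r_+}^\infty\varphi\chi\,dr$
is unitary from $L^2(dr)$ onto $L^2(d\rho_{nl})$ and turns the radial operator
into multiplication by $\lambda$. Hence, outside the horizon,
\begin{equation}
r^p\,T=\int d\nu\;e^{-\theta\lambda}X^{|n|}w^2\ ,\qquad
\int d\nu\equiv\frac{1}{\beta\,\Omega_p}\sum_{n,l}D_l\int d\rho_{nl}(\lambda)\ .
\label{modes}
\end{equation}
Here $D_l$ is the multiplicity of the spherical harmonics and $\Omega_p$ is the
area of the unit sphere. Both equal one for $d=2$.

Let $W_0$ be the supremum of $|W|$ on the exterior. Since $f<1$, the measure
$\rho_{nl}$ is supported in $\lambda\ge\omega^2-W_0$. In fixed units of length
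we can therefore define
\begin{equation}
k\equiv\sqrt{\lambda+W_0+1}\ \ge\ \max(1,\omega)\ .
\end{equation}
Below, $C$ and $c$ are positive constants which are independent of $n,l,\lambda$
and may change from line to line. The letter $B$ stands for any bound of the
form $C(1+l)^Ce^{Ck}$.

\subsection{Continuation across the event horizon}

Two estimates control (\ref{modes}). First, by Appendix B, there is a $c_1>0$
such that
\begin{equation}
\int d\nu\;e^{-\epsilon k^2+c_1l}<\infty\qquad\hbox{for every }\epsilon>0\ .
\label{moment}
\end{equation}
Second, let $r_1$ be any point of the interior. By Appendix A, the interval
$[r_1,r_+]$ has a complex neighborhood, the same for all modes, in which
\begin{equation}
\left|X^{|n|}w^2\right|\le C\,e^{Ck+c_1l}\ .
\label{complex}
\end{equation}
Therefore (\ref{modes}) converges uniformly in this neighborhood and defines a
holomorphic function there. Since $X=-e^{2\kappa z}$ in the interior, we
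conclude that \textit{the anomaly continues analytically to the whole interior,
where it is given by the absolutely convergent sum}
\begin{equation}
r^p\,T=\int d\nu\;(-1)^n\,e^{-\theta\lambda}\,\chi^2\ .
\label{inside}
\end{equation}

\subsection{Choice of vacua}

In two dimensions the trace determines the whole tensor \cite{cf}. The tensor
(\ref{vary}) is static, diagonal and smooth at $r_+$. The conservation law
$(fT^r{}_r)'=\frac12f'\,T^\nu{}_\nu$ can thus be integrated from the horizon,
and for $\mu\to0$ it gives
\begin{equation}
T^r{}_r=\frac{1}{2f}\int_{r_+}^rf'\,T\,dr\ ,\qquad T^t{}_t=T-T^r{}_r\ .
\label{trr}
\end{equation}
These expressions are analytic across $r_+$ and describe the Hartle-Hawking
vacuum. With $u=t-z$ and $v=t+z$ the null components are
\begin{equation}
T_{uu}=T_{vv}=\mathcal T(r)\equiv\frac14\left(\int_{r_+}^rf'\,T\,dr-fT\right),
\qquad \mathcal F\equiv\mathcal T(\infty)\ .
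\label{null}
\end{equation}
As in \cite{cf,ssn,bfz}, we define the other two vacua by adding a static,
conserved, traceless tensor, that is, by shifting $T_{uu}$ and $T_{vv}$ by
constants. The boundary conditions fix these constants as shown in
Table~\ref{vacua}. The trace is the same in all three cases, and $\mathcal F$ is
the Hawking flux.

\begin{table}[h]
\caption{Null components of the exact $2D$ energy momentum tensor.}
\begin{tabular}{lccl}
Vacuum & $T_{uu}$ & $T_{vv}$ & Boundary condition\\
\colrule
Hartle-Hawking & $\mathcal T$ & $\mathcal T$ & regular on both branches of $r=r_+$\\
Unruh & $\mathcal T$ & $\mathcal T-\mathcal F$ & regular on the future branch, no incoming flux\\
Boulware & $\ \mathcal T-\mathcal F\ $ & $\ \mathcal T-\mathcal F\ $ & no flux at infinity\\
\colrule
\end{tabular}
\label{vacua}
\end{table}

\subsection{Short-distance behavior}

\textit{Two dimensions.} Suppose that the interior ends at a singularity, where
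$f\to-\infty$ monotonically and $z\to z_s<\infty$, and that
\begin{equation}
\int^{z_s}(z_s-z)\,|f|\,dz<\infty\ .
\label{cond}
\end{equation}
This holds for the $rt$ section of Schwarzschild, $f=1-2M/r$, where
$|f|dz=-dr$. It also holds for the dilaton black hole, $f=1-e^{-2\kappa r}$,
where $r_s=-\infty$ and $z_s-z\sim e^{2\kappa r}/2\kappa$.

In the interior $\chi_{zz}=(\omega^2+\lambda|f|)\chi$, so $\chi$ is positive and
increasing in $z$. Integrating twice from a fixed $z_1$, and using Gronwall's
inequality and (\ref{real}), we get
\begin{equation}
\chi(z)\le B\,\exp\left[k^2\int_{z_1}^{z_s}(z_s-z')\,(1+|f|)\,dz'\right],
\qquad z_1\le z<z_s\ .
\end{equation}
By (\ref{cond}) we can choose $z_1$ so that the integral is smaller than
$\theta/4$. Each $\chi$ then has a finite limit, and (\ref{moment}) allows us to
take the limit inside (\ref{inside}). Thus $T$ tends to a finite value $T_s$.
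L'H\^opital's rule applied to (\ref{trr}) gives $T^r{}_r\to T_s/2$. The
constants in Table~\ref{vacua} contribute only $O(1/|f|)$ to the components in
the orthonormal frame along $t$ and $r$. We conclude that \textit{in all three
vacua the energy momentum tensor is finite at the singularity}: in this frame
\begin{equation}
T^a{}_b\longrightarrow\frac12\,T_s\,\delta^a_b\ .
\label{finite}
\end{equation}
For comparison, the local anomaly of the Schwarzschild section is
$M/6\pi r^3$.

\textit{The dilaton black hole.} In this case $T_s$ can be computed. Use units
with $2\kappa=1$, so that $X=e^r-1$, $f=X/(1+X)$ and $\omega=|n|/2$. Put
$\lambda=\omega^2+q^2$ with $q>0$. The radial equation is hypergeometric, with
solution
\begin{equation}
w={}_2F_1(\omega+iq,\omega-iq;1+2\omega;-X)\ .
\end{equation}
At infinity $\chi\sim\mathcal Ce^{iqr}+\bar{\mathcal C}e^{-iqr}$, and there are
no bound states, so
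\begin{equation}
d\rho_n=\frac{dq}{2\pi|\mathcal C|^2}\ ,\qquad
\mathcal C=\frac{\Gamma(1+2\omega)\,\Gamma(2iq)}
{\Gamma(\omega+iq)\,\Gamma(1+\omega+iq)}\ .
\end{equation}
For $n=0$ this is $2q\coth(\pi q)\,dq$, as found in \cite{bfz}. At the horizon
only this mode contributes, and it gives $T=1/4\pi\theta+1/24\pi+O(\theta)$, in
agreement with (\ref{sdw}).

The singularity is at $X=-1$, where Gauss's formula gives
$w=\Gamma(1+2\omega)/|\Gamma(1+\omega+iq)|^2$. Since
$|\Gamma(2iq)|^{-2}=2q\sinh(2\pi q)/\pi$, we obtain
\begin{equation}
T_s=\frac1{4\pi^3}\sum_n(-1)^n\int_0^\infty dq\,
\frac{q\sinh2\pi q}{q^2+n^2/4}\;e^{-\theta(q^2+n^2/4)}\ .
\end{equation}
After one derivative in $\theta$ the sum and the integral factorize. Gaussian
integration and Poisson summation give
\begin{equation}
\int_0^\infty dq\,q\sinh(2\pi q)\,e^{-\theta q^2}
=\frac12\left(\frac\pi\theta\right)^{3/2}e^{\pi^2/\theta}\ ,\qquad
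\sum_n(-1)^ne^{-\theta n^2/4}
=4\sqrt{\frac\pi\theta}\,\sum_{j\ge0}e^{-\pi^2(2j+1)^2/\theta}\ .
\end{equation}
The large exponential cancels, leaving
$-\partial_\theta T_s=(2\pi\theta^2)^{-1}\sum_{j\ge0}e^{-4\pi^2j(j+1)/\theta}$.
We integrate using $T_s\to0$ as $\theta\to\infty$, and restore the units:
\begin{equation}
T_s=\frac1{2\pi\theta}+\frac{2}{\pi\beta^2}\sum_{j=1}^\infty
\frac{1-e^{-j(j+1)\beta^2/4\theta}}{j(j+1)}\ .
\label{dilaton}
\end{equation}
For a large black hole, the anomaly at the singularity saturates at twice its
flat space value.

\textit{Four or more dimensions.} Now let $f=1-(r_+/r)^{p-1}$ with $p\ge2$.
Introduce $\psi=r^{-p/2}\chi$, $J=r^p|f|$ and $dy=-dr/J$. As $r\to0$ one has
$J\sim r_+^{p-1}r$ and $y\sim r_+^{1-p}\ln(1/r)$. The radial equation becomes
\begin{equation}
\psi_{yy}=\left[\omega^2r^{2p}+Jr^p\left(\lambda-\frac L{r^2}\right)\right]\psi\ .
\label{yeq}
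\end{equation}
For small $r$ the function $P=Jr^p(k^2+L/r^2)$ decreases with $y$, and
$r^p\le CJ$. Hence $E=\psi_y^2+P\psi^2$ satisfies
\begin{equation}
E_y\le Ck^2Jr^p\,|\psi\psi_y|\le Ck\sqrt{Jr^p}\,E\ .
\end{equation}
The factor $\sqrt{Jr^p}$ decays exponentially in $y$. Starting from
(\ref{real}) at a fixed small radius, we get $|\psi_y|\le B$ and
$|\psi|\le By$ for large $y$. The right side of (\ref{yeq}) is then integrable,
so $\psi/y$ tends to a limit $b$. Dominated convergence in (\ref{inside}) gives
\begin{equation}
\lim_{r\to0}\frac{T}{\ln^2r}=r_+^{2-2p}\int d\nu\;(-1)^ne^{-\theta\lambda}\,b^2
\equiv C_d(\theta)\ .
\label{log}
\end{equation}
\textit{The anomaly grows at most as $\ln^2r$.} In $4D$ this replaces the local
result $M^2/60\pi^2r^6$.

The rate is attained for all but a discrete set of $\theta$. Indeed, $R=0$
implies $\lambda\ge\omega^2$, so the modes with $n\ne0$ contribute
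$O(e^{-\theta\kappa^2})$ at large $\theta$. The modes with $n=0$ contribute with
a positive sign. Those with $n=l=0$ have spectrum $[0,\infty)$, and by
(\ref{yeq}) they have $b>0$ for $\lambda>0$. They therefore contribute at least
$c\,e^{-\theta\kappa^2/2}$. Thus $C_d$ is positive for large $\theta$, and since
it is analytic for $\theta>0$, its zeros are isolated.

\subsection{Behavior at the inner horizon}

Suppose now that the interior ends at $r_->r_s$, with $f'(r_-)=-2\kappa_-<0$.
Then $z\to+\infty$, and both $|f|$ and $r-r_-$ are comparable to
$e^{-2\kappa_-z}$. This covers every non-extremal black hole of \cite{nss}, in
$4D$ or in its $rt$ section (Appendix D), as well as Reissner-Nordstr\"om.

By (\ref{linear}), $|\chi|\le B(1+z)e^{kz}$ for $z\ge0$. We insert this in
(\ref{inside}), and use (\ref{moment}) together with
$-(\theta-\epsilon)k^2+(2z+C)k\le(2z+C)^2/4(\theta-\epsilon)$. This gives the
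upper bound
\begin{equation}
\limsup_{z\to\infty}\frac{\ln|T|}{z^2}\le\frac1\theta\ .
\label{upper}
\end{equation}
The lower bound needs more care, because the signs in (\ref{inside}) alternate.

We first reduce (\ref{inside}) to a power series in $X$. For $n\neq0$, Appendix
A shows that $w$ tends to a limit $A$ with $|A|\le B$. Define
\begin{equation}
c_n=\int_{\pm n}d\nu\;e^{-\theta\lambda}A^2\ ,\qquad
\Phi(z)=\sum_{n\ge1}(-1)^nc_n\,e^{2\omega_nz}\ ,\qquad
\mathcal M(z)=\sum_{n\ge1}c_n\,e^{2\omega_nz}\ ,
\label{series}
\end{equation}
where the integral is restricted to the two frequencies $\pm n$. Let $z$ be
large and put $\eta=e^{-\kappa_-z/2}$. The modes fall into three groups.

(i) The modes with $n=0$ contribute $O(z^2)$ to $r^pT$.

(ii) The modes with $k+l>z^3$ contribute at most $e^{Cz^2-cz^3}$ to each of
$r^pT$, $\Phi$ and $\mathcal M$. This follows from (\ref{moment}), because
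$2kz\le\theta k^2/2+2z^2/\theta$ and
$\theta k^2/4+c_1l/2\ge c(k+l)-C$.

(iii) For the other modes we apply (\ref{jost}) with $z_1=z/2$. Its hypothesis
holds because $Cz^6e^{-\kappa_-z}\le\eta$. It gives
$|\chi-Ae^{\omega z}|\le4\eta|A|e^{\omega z}+B$, and hence
\begin{equation}
\left|\chi^2-A^2e^{2\omega z}\right|\le C\eta\,A^2e^{2\omega z}+B/\eta\ .
\end{equation}
Adding the three groups, we find
\begin{equation}
r^p\,T=\Phi(z)+O\left(\eta\,\mathcal M(z)\right)+O(1/\eta)\ .
\label{reduction}
\end{equation}

Next we determine the size of the coefficients. Since $k\ge\omega_n$,
(\ref{moment}) gives $c_n\le Ce^{-(\theta-\epsilon)\omega_n^2}$ for every small
$\epsilon>0$. The integrand of $c_n$ is non-negative, so for a lower bound we
may keep only $l=0$. For large $n$ the support condition
$\lambda\ge\omega^2-W_0$ implies $\lambda\ge W$ throughout the interior. The
radial equation, in the form
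\begin{equation}
\left(e^{2\omega z}w_z\right)_z=e^{2\omega z}\,|f|\,(\lambda-W)\,w\ ,
\end{equation}
then shows that $w$ increases from $1$, so that $A\ge1$. By (\ref{lower}),
$c_n\ge\exp[-\theta(1+3\epsilon)\omega_n^2-C\omega_n]$ for large $n$. It follows
that
\begin{equation}
\lim_{n\to\infty}\frac{\ln c_n}{\omega_n^2}=-\theta\ ,\qquad
\lim_{z\to\infty}\frac{\ln\mathcal M(z)}{z^2}=\frac1\theta\ .
\label{rates}
\end{equation}
In particular, the last term of (\ref{reduction}) is smaller than the one before
it.

It remains to exclude cancellations in $\Phi$. Appendix C shows that, for every
$\delta>0$ and all large $Z$, there is a point of $[Z,(1+\delta)Z]$ at which
$|\Phi|\ge c\,\mathcal M$, with $c$ independent of $Z$. At such a point $\Phi$
dominates (\ref{reduction}), because $\eta\to0$. Together with (\ref{upper})
this proves
\begin{equation}
\limsup_{z\to\infty}\frac{\ln|T|}{z^2}=\frac1\theta\ ,
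\label{blowup}
\end{equation}
which is (\ref{main}). \textit{The anomaly is not bounded by any power of
$(r-r_-)^{-1}$.}

Averaging does not remove the divergence. Let $j\ge0$ be a smooth function with
unit integral, supported in $[-1,1]$. Pair $T$ with the test function
$r^pj(z(r)-Z)/|f|$. Each $r$-derivative of this function is $O(e^{CZ})$. If $T$
extended across $r_-$ as a distribution, the pairing would therefore be
$O(e^{CZ})$. But the pairing again has the form (\ref{reduction}), with $c_n$
multiplied by $\int j(s)e^{2\omega_ns}ds$. This factor lies between
$e^{-2\omega_n}$ and $e^{2\omega_n}$, so (\ref{rates}) and (\ref{blowup}) still
hold. Thus \textit{the energy momentum tensor has no extension across the inner
horizon as a distribution}.

It is now clear why the effect was not seen before. Every term of the expansion
of $T$ in powers of $\theta$ is a local curvature invariant, and is analytic at
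$r_-$. The resummed expression $e^{\theta\Box}R$ involves only the modes with
$n=0$, which grow at most linearly in $z$. The growth (\ref{blowup}) comes from
the frequencies $\omega_n\approx z/\theta$.

A steeper form factor does not cure the divergence. Replace $e^{-\theta\Delta}$
in $G_\theta$ by $e^{-(\theta\Delta)^N}$, with $N\ge2$, and define
$T^{\mu\nu}$ by (\ref{vary}). Then $e^{-\theta\lambda}$ is replaced by
$e^{-(\theta\lambda)^N}$ in (\ref{inside}). The upper estimates remain valid,
and (\ref{moment}) and (\ref{lower}) now give
$\ln c_n\sim-(\theta\omega_n^2)^N$. The same steps show that $\ln|T|$ reaches
$(2N-1)(z/N\sqrt\theta)^{2N/(2N-1)}$ to leading order. This still grows faster
than $z$.

\subsection{Long-distance behavior}

Finally we compute the $2D$ flux $\mathcal F$. The radial equation implies
\begin{equation}
\left[f^2\chi'^2+(\lambda f-\omega^2)\chi^2\right]'=\lambda f'\chi^2\ .
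\end{equation}
Integrating this against $e^{-s\lambda}d\nu$ gives
\begin{equation}
\mathcal E_s'=-f'\,\partial_sK_s\ ,\qquad
\mathcal E_s(r)\equiv\left(f^2\partial_r\partial_{r'}
-\partial_\tau\partial_{\tau'}-f\partial_s\right)K(x,x';s)\Big|_{x'=x}\ .
\label{virial}
\end{equation}
Since the kernel is smooth, $\mathcal E_s(r_+)=0$. At large $r$ the metric
converges, with all its derivatives, to a flat cylinder of circumference
$\beta$. By interior parabolic estimates and the uniqueness of the heat kernel
on the cylinder, the kernel and its derivatives converge as well, locally
uniformly in $s>0$. The method of images then gives
\begin{equation}
K_s(\infty)=\frac1{4\pi s}\sum_{j\in\mathbb Z}e^{-j^2\beta^2/4s}\ ,\qquad
\mathcal E_s(\infty)=\frac{K_s(\infty)}{s}\ .
\end{equation}
We now integrate (\ref{virial}) over $r$ and over $s\ge\theta$. The term at
$s=\infty$ vanishes by dominated convergence, because $K_s$ is bounded in $r$
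and decreases to zero with $s$, while $\int f'dr=1$. The result is the sum rule
\begin{equation}
\int_{r_+}^\infty f'\,T\,dr=\int_\theta^\infty\frac{ds}{s}\,K_s(\infty)\ .
\end{equation}
Inserting it in (\ref{null}) we find
\begin{equation}
\mathcal F=\frac1{2\pi\beta^2}\sum_{j=1}^\infty
\frac{1-(1+x_j)\,e^{-x_j}}{j^2}\ ,\qquad x_j=\frac{j^2\beta^2}{4\theta}\ .
\label{flux}
\end{equation}
\textit{The exact flux depends on the geometry only through the surface
gravity.} It is always smaller than the local value $\pi/12\beta^2$. For
$\beta^2\gg\theta$ the difference is $O(\theta^{-1}e^{-\beta^2/4\theta})$, so
the $\theta$-independence found in \cite{bfz} holds for the full action to all
orders in $\theta$, but not exactly. For $\beta^2\ll\theta$ the sum becomes an
integral, and $\mathcal F\sim1/(8\beta\sqrt{\pi\theta})$ is linear in the
temperature.

\section{Conclusions}

We have evaluated the trace anomaly of the Gaussian-smeared scalar action on
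static black holes, to all orders in $\theta$ and in the curvature. It continues
analytically to the whole interior. At the curvature singularities considered
here the smearing alone makes the $2D$ energy momentum tensor finite, with the
explicit value (\ref{dilaton}) for the dilaton black hole. In higher dimensions
it reduces the Schwarzschild anomaly to $\ln^2r$. At a non-degenerate inner
horizon it produces the divergence (\ref{main}). The de Sitter core of a
non-extremal noncommutative inspired black hole lies behind such a horizon.
Regularity of the core is therefore not enough to make the vacuum polarization
regular.

These results concern a fixed background, with the interior defined by analytic
continuation. The Unruh and Boulware tensors are defined only in $2D$, by the
prescription of Section III\,C, and for $d>2$ we have computed only the trace.
We have not estimated the size of $T_s$ or $C_d$ for a Schwarzschild black hole
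with $r_+^2\gg\theta$. Degenerate horizons and back-reaction are left open.

\appendix

\section{Bounds on the radial functions}

The function $w$ satisfies $(fw')'+2\omega w'=(U-\lambda)w$, or equivalently
\begin{equation}
w(r)=1+\int_{r_+}^r\frac{dr'}{f(r')}\int_{r_+}^{r'}dr''
\left(\frac{X(r'')}{X(r')}\right)^{|n|}\left(U(r'')-\lambda\right)w(r'')\ .
\label{volterra}
\end{equation}
Let $r$ lie in a small complex disc around $r_+$, or in a bounded real interval
of the exterior, and integrate along straight segments. Then
$|X(r'')|\le|X(r')|$, $|f(r')|\ge c|r'-r_+|$ and $|U-\lambda|\le C(k+l)^2$. The
$j$-th iterate is bounded by $[C(k+l)^2|r-r_+|]^j/j!^2$. Hence $w$ is analytic
in $r$, entire in $\lambda$, and
\begin{equation}
|w|\le\exp\left[C(k+l)\,|r-r_+|^{1/2}\right].
\label{near}
\end{equation}

On the real interior the equation is
\begin{equation}
w_{zz}+2\omega w_z=Vw\ ,\qquad V=|f|\,(\lambda-U)\ .
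\label{weq}
\end{equation}
Consider $E=w_z^2/|f|+(k^2+L/r^2)w^2$, which tends to $k^2+L/r_+^2$ at the
horizon. Using $\partial_z|f|=|f|f'$ we obtain
\begin{align}
E_z&=-(4\omega+f')\frac{w_z^2}{|f|}+2(\lambda-W+k^2)\,ww_z
+\frac{2L|f|}{r^3}\,w^2\nonumber\\
&\le\left[\max(-f',0)+Ck\sqrt{|f|}\,\right]E\ .
\end{align}
This holds on every interval $[r_1,r_+]$ with $r_1$ in the interior, and on the
whole interior if it ends at $r_-$. The integral
$\int\sqrt{|f|}\,dz=\int|dr|/\sqrt{|f|}$ is finite there, and $f'>0$ near $r_+$.
Therefore
\begin{equation}
|w|+|w_z|\le C(1+l)\,e^{Ck}\qquad\hbox{on }[r_1,r_+]\ .
\label{real}
\end{equation}
Near $r_-$ one has $-f'=-\partial_z\ln|f|$, so $|f|E$ remains bounded by $B$.
This gives
\begin{equation}
|w_z|\le B\ ,\qquad |w|\le B\,(1+z)\qquad\hbox{for }z\ge0\ .
\label{linear}
\end{equation}

To prove (\ref{complex}), use (\ref{near}) in a sufficiently small disc around
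$r_+$. On the rest of $[r_1,r_+]$, the pair $(w,w'/(k+l))$ obeys a first order
system with analytic coefficients of size $O(k+l)$. At complex distance $\delta$
from the interval, (\ref{real}) is thus multiplied by at most
$Ce^{C\delta(k+l)}$. We take $\delta$ small and note that $|X|^{|n|}\le e^{Ck}$.

Finally, consider $n\ne0$ near an inner horizon, where
$|V|\le C(k+l)^2e^{-2\kappa_-z}$. With $Y=w_z/2\omega$, equation (\ref{weq})
reads
\begin{equation}
(w+Y)_z=\frac{Vw}{2\omega}\ ,\qquad Y_z+2\omega Y=\frac{Vw}{2\omega}\ .
\label{system}
\end{equation}
By (\ref{linear}) the right side is integrable. Hence $Y\to0$ and $w\to A$, with
$|A|\le B$. Suppose that $z_1\ge0$ and
$\int_{z_1}^\infty|V|\,dz/2\omega\le\eta\le1/4$. For $\delta>0$ put
\begin{equation}
\mathcal N(z)=|A|+\delta+|Y(z_1)|\,e^{-2\omega(z-z_1)}\ ,\qquad
S=\sup_{z\ge z_1}\frac{|w|}{\mathcal N}<\infty\ .
\end{equation}
The function $\mathcal N$ is non-increasing and $e^{2\omega z}\mathcal N$ is
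increasing. Integrating the first equation in (\ref{system}) from infinity and
the second from $z_1$, we therefore get
\begin{equation}
|w+Y-A|\le\eta S\mathcal N\ ,\qquad
|Y|\le|Y(z_1)|\,e^{-2\omega(z-z_1)}+\eta S\mathcal N\ .
\end{equation}
It follows that $S\le1+2\eta S$, so $S\le2$. Letting $\delta\to0$ gives
\begin{equation}
|w(z)-A|\le4\eta\,|A|+2\,|Y(z_1)|\,e^{-2\omega(z-z_1)}\ ,\qquad z\ge z_1\ .
\label{jost}
\end{equation}

\section{Bounds on the spectral measure}

Fix $\Lambda\ge1$. Modes with $k\le\Lambda$ have $|n|\le\Lambda/\kappa$. If
their radial functions satisfy $\chi\ge\chi_0>0$ on an exterior interval of
length $\ell$, Parseval's identity for the characteristic function of that
interval gives
\begin{equation}
\rho_{nl}(k\le\Lambda)\le\frac{1}{\ell\,\chi_0^2}\ .
\label{bessel}
\end{equation}

For every $l$ one has $U-\lambda\ge-C\Lambda^2$. As long as $w\ge0$ and
$r\le r_++1$, (\ref{volterra}) gives
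$w'(r)\ge-C\Lambda^2\max_{[r_+,r]}w$. Integrating from the point where this
maximum is attained, we see that $w\ge1/2$ for $r-r_+\le c/\Lambda^2$. On the
outer half of this interval $\chi\ge\frac12(c/\Lambda^2)^{|n|/2}$. Hence
$\rho_{nl}(k\le\Lambda)\le e^{C\Lambda\ln2\Lambda}$.

If $l\ge C_0\Lambda$ with $C_0$ large, then $U-\lambda\ge cl^2$ on
$[r_+,r_++2]$. By (\ref{volterra}), $w\ge1$ and $w'\ge0$ there. On
$[r_++1,r_++2]$ we also have
$\chi_{zz}=[\omega^2+f(U-\lambda)]\chi\ge cl^2\chi$. Comparison with a
hyperbolic cosine gives $\chi\ge e^{cl-C\Lambda}$ on $[r_++3/2,r_++2]$, and
(\ref{bessel}) applies again. The two bounds combine into
\begin{equation}
\rho_{nl}(k\le\Lambda)\le\exp\left(C\Lambda\ln2\Lambda-2c_1l\right)
\end{equation}
for all $n,l,\Lambda$ and some $c_1>0$. Since $D_l$ grows polynomially, summing
over $n$, $l$ and unit intervals of $k$ proves (\ref{moment}).

For a lower bound take $l=0$ and $\epsilon>0$. Choose a smooth normalized
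function $\varphi$, compactly supported in the region where
$f\ge1/(1+\epsilon)$. The probability measure $|\hat\varphi|^2d\rho_{n0}$ is
supported in $\lambda\ge\omega^2-W_0$, and its mean is
\begin{equation}
\int dr\left[f\varphi'^2+\left(\frac{\omega^2}f+W\right)\varphi^2\right]
\le(1+\epsilon)\,\omega^2+C\ .
\end{equation}
By Markov's inequality, for large $n$ at least half of its mass lies in
$\lambda\le(1+3\epsilon)\omega^2$. In this range
$|\hat\varphi|\le e^{C\omega}$ by (\ref{near}). Thus, with $C$ depending on
$\epsilon$,
\begin{equation}
\rho_{n0}\left(\lambda\le(1+3\epsilon)\,\omega^2\right)\ge e^{-C\omega}
\qquad\hbox{for large }n\ .
\label{lower}
\end{equation}

\section{Absence of cancellations}

Let $\Phi$ and $\mathcal M$ be as in (\ref{series}), with $c_n\ge0$, and put
$F=\ln\mathcal M$. Assume that $F(z)/z^2\to\alpha_0$ as $z\to+\infty$, with
$0\le\alpha_0<\infty$, and fix $\alpha>\alpha_0$. For large $z_0$, let $z_1$
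maximize $F(z)-\alpha(z-z_0)^2$ on the real line. Since $F$ is bounded above for
$z\le0$, such a point exists, and $z_1/z_0\to\alpha/(\alpha-\alpha_0)$. At the
maximum,
\begin{equation}
F(z_1+s)\le F(z_1)+F'(z_1)\,s+\alpha s^2\quad\hbox{for all real }s\ ,\qquad
F''(z_1)\le2\alpha\ .
\label{touch}
\end{equation}

The numbers $P_n=c_ne^{2\omega_nz_1}/\mathcal M(z_1)$ are probabilities under
which $2\omega_n$ has mean $F'(z_1)$ and variance $F''(z_1)$. By Chebyshev's
inequality, the indices with $|2\omega_n-F'(z_1)|\le2\sqrt\alpha$ carry at least
half of the probability. There are at most $1+2\sqrt\alpha/\kappa$ of them. One
of them, say $n_0$, thus has $P_{n_0}\ge(2+4\sqrt\alpha/\kappa)^{-1}$. By
(\ref{touch}),
\begin{equation}
e^{-2\omega_{n_0}s}\,\mathcal M(z_1+s)
\le\mathcal M(z_1)\,e^{2\sqrt\alpha\,|s|+\alpha s^2}\ .
\label{majorant}
\end{equation}

We isolate the term $n_0$ by means of the kernel
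\begin{equation}
\phi(s)=\frac\kappa\pi\sqrt{\frac{2\alpha}\pi}
\int_{-\pi/2\kappa}^{\pi/2\kappa}dy\;e^{-2\alpha(s-iy)^2}\ .
\end{equation}
It satisfies $|\phi(s)|\le Ce^{-2\alpha s^2}$, and Gaussian integration gives
$\int\phi(s)e^{2j\kappa s}ds=\delta_{j0}$ for every integer $j$. By
(\ref{majorant}) we may integrate $\Phi$ term by term, with the result
\begin{equation}
P_{n_0}=\frac{1}{\mathcal M(z_1)}
\left|\int ds\,\phi(s)\,e^{-2\omega_{n_0}s}\,\Phi(z_1+s)\right|
\le C\int ds\;e^{2\sqrt\alpha\,|s|-\alpha s^2}\,
\frac{|\Phi(z_1+s)|}{\mathcal M(z_1+s)}\ .
\end{equation}
The last ratio never exceeds one. We can therefore choose $s_0$, depending only
on $\alpha$ and $\kappa$, so that the region $|s|>s_0$ contributes less than
half of the lower bound for $P_{n_0}$. Consequently $|\Phi|\ge c\,\mathcal M$ at
some point within $s_0$ of $z_1$, where $c$ also depends only on $\alpha$ and
$\kappa$. Choosing $z_0=(1-\alpha_0/\alpha)(1+\delta/2)Z$ places this point in
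$[Z,(1+\delta)Z]$ for all large $Z$.

\section{The noncommutative inspired metric}

The metric of \cite{nss} has
\begin{equation}
f=1-\frac{2m(r)}r\ ,\qquad
m=\frac{2M}{\sqrt\pi}\,\gamma\left(\tfrac32,\zeta\right),\qquad
m'=\frac{2M}{\sqrt{\pi\theta}}\,\zeta e^{-\zeta}\ ,\qquad
\zeta=\frac{r^2}{4\theta}\ ,
\end{equation}
where $\gamma$ is the lower incomplete Gamma function. The sign of $f'$ is that
of
\begin{equation}
\zeta^{-3/2}e^{\zeta}\,\gamma\left(\tfrac32,\zeta\right)-2
=\int_0^1dt\,t^{1/2}e^{\zeta(1-t)}-2\ ,
\end{equation}
which increases with $\zeta$. It is still negative at $\zeta=2$, because
$0.65<\gamma(\frac32,2)<0.66$. Thus $f$ has a single minimum, at some $\zeta>2$.
Above the extremal mass it has two simple zeros $r_\pm$, and the assumptions of
Section III hold.

It remains to check that $\Delta\ge0$ in $4D$. Put $h=r^2f$, so that
$r^2R=2-h''$ and $h''=2+4m'(\zeta-2)$. The condition $2m(r_+)=r_+$ gives
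$m'\le\zeta^{3/2}e^{-\zeta}/\gamma(\frac32,2)$ in the exterior. Moreover
\begin{equation}
\zeta^{3/2}e^{-\zeta/2}\cdot(\zeta-2)e^{-\zeta/2}
\le(3/e)^{3/2}\cdot2e^{-2}<0.32\ .
\end{equation}
Hence $2\le h''\le4$ there. The function $H=h'-h'(r_+)$ satisfies
$0\le H\le h'$, so $(H^2)'\le8h'$ and $H^2\le8h$. For a compactly supported
$\varphi$, integration by parts gives
\begin{equation}
\int_{r_+}^\infty dr\left(h\varphi'^2+\frac{2-h''}6\,\varphi^2\right)
=\int_{r_+}^\infty dr\left(h\varphi'^2+\frac H3\,\varphi\varphi'
+\frac{\varphi^2}3\right)\ge\frac19\int_{r_+}^\infty dr\,\varphi^2\ .
\end{equation}
The derivatives along $\tau$ and the sphere add non-negative terms to the
quadratic form of $\Delta$. Therefore $\Delta\ge0$, and there is no normalizable
zero mode.

\end{document}
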